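\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}^3}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Schr\"odinger-Poisson system with steep potential well\\ and arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract}: We consider the system
\[
-\Delta u+(a+\mu g(x))u+\lambda\phi u=|u|^{p-1}u,\qquad -\Delta\phi=u^2\qquad\text{in }\R,
\]
where $a\geq0$, $\lambda,\mu>0$, and $g$ is a potential well that need not be symmetric, continuous or bounded. For every $p\in(2,5)$ we prove that there is $\mu_*$, independent of $\lambda$, such that a positive solution exists for all $\lambda>0$ and $\mu\geq\mu_*$. Moreover, any prescribed $\mu>0$ is admissible when $\lambda$ is large. This covers the interval $p\in(2,3)$ left open by Jiang and Zhou and answers a question of Du. The main tool is an a priori estimate for solutions of Morse index at most one, which takes the place of the Pohozaev identity. The limit $\mu\to+\infty$ and the endpoint $p=2$ are also discussed.

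\section{Introduction}

This paper deals with positive solutions of the Schr\"odinger-Poisson system
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\Delta u+V_\mu(x)u+\lambda\phi(x)u=|u|^{p-1}u,\quad x\in\R,\\
-\Delta\phi=u^2,\quad \lim\limits_{|x|\to+\infty}\phi(x)=0.
\end{array}\right.
\end{equation}
Here $V_\mu=a+\mu g$, the number $a\geq0$ is fixed, and $\lambda,\mu>0$ are parameters. We assume:
\begin{description}
\item[$\rm(H_1)$] $g\geq0$ and $g\in L^\infty_{\rm loc}(\R)$.
\item[$\rm(H_2)$] $g=0$ a.e.\ in a ball of radius $r_0>0$, which we centre at the origin.
\item[$\rm(H_3)$] For some $b>0$, the set $S=\{x:g(x)<b\}$ has finite measure.
\end{description}
Wells of this kind go back to Bartsch and Wang \cite{BW}. For a constant potential, Ruiz \cite{R} showed that a positive solution exists for all $\lambda>0$ if $p\in(2,5)$, and only for small $\lambda$ if $p\in(1,2]$. For nonconstant potentials, ground states were found in \cite{AP} for $p\in(3,5)$. The case $p\in(2,3]$ was treated in \cite{ZZ}, for differentiable $V$ with $2V+x\cdot\nabla V\geq0$ and $V\leq\lim_{|y|\to\infty}V(y)$.

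The study of (\ref{P}) with a steep well was begun by Jiang and Zhou \cite{JZ}. They took $a=1$ and a bounded $g\geq0$ with $\liminf_{|x|\to\infty}g(x)=1$, whose zero set is bounded and has an interior point. These conditions imply $\rm(H_1)$--$\rm(H_3)$. They obtained a nontrivial solution for $p\in(1,2)$ and small $\lambda$, and for $p\in[3,5)$ and all $\lambda$. In both cases $\mu$ has to exceed a threshold depending on $\lambda$, and the range $p\in[2,3)$ was left open. Zhao, Liu and Zhao \cite{ZLZ} reached $p\in(2,3)$ for a system with a weight $K\in L^2(\R)$ in the coupling, which excludes (\ref{P}). For $a=0$ and continuous $g$, Du \cite{Du} found a positive solution for $p\in(1,3)$, $\mu$ large and $\lambda$ small; see also Sun and Wu \cite{SW} for small coupling. In \cite[Remark 1.2]{Du} it is asked whether a nontrivial solution exists for $p\in(2,3)$ when both parameters are large. We know of no answer in the literature.

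For $p<3$ the Nehari identity does not bound the norm of a solution by its energy. The usual remedy is the Pohozaev identity, but it involves $\mu\,x\cdot\nabla g$, over which we have no control. We use the second variation instead. In a direction $u\psi$, the second variation at a solution $u$ does not contain the potential. From this we deduce that a solution of Morse index at most one can concentrate near one point only, and the Coulomb energy of a single peak is negligible when $p>2$. To produce such solutions we work on expanding balls, as in \cite{JZ}, and truncate the Coulomb energy. Truncations of this term have been used to treat small $\lambda$, for example in \cite{Du}. Ours is concave, so that both the energy bound and the index bound pass to the untruncated functional. The use of Morse indices for a priori bounds goes back to Bahri and Lions \cite{BL}; see \cite{BCJS} for its use in problems with a mass constraint.

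This argument gives a threshold for $\mu$ that grows with $\lambda$. To remove that dependence we treat large $\lambda$ as a perturbation of the zero mass equation of Ianni and Ruiz \cite{IR}. For constant potentials this limit was studied by Liu and Moroz \cite{LM}. We trap a gradient flow line near the set of ground states, in the spirit of Byeon and Jeanjean \cite{BJ}.

\medskip
{\bf Notations:} $B_r(x)$ is the open ball, $B_r=B_r(0)$, and $|\cdot|_q$ is the norm of $L^q(\R)$. Integrals are over $\R$ unless indicated, and functions on a ball are extended by zero. We put
\[
\sigma=\frac{5-p}{p-1},\qquad \kappa=\frac{4(p-2)}{p-1},\qquad P(u)=\int(u^+)^{p+1},
\]
\[
\phi_u=\frac1{4\pi|x|}*u^2,\qquad D(f)=\iint\frac{f(x)f(y)}{4\pi|x-y|}\,dx\,dy .
\]
Recall that $D^{1/2}$ is a norm, that $D(u^2)=\int\phi_uu^2=|\nabla\phi_u|_2^2$, and that
\begin{equation}\label{ineq}
D(f)\leq C|f|_{6/5}^2,\qquad |u|_3^3\leq|\nabla u|_2\,D(u^2)^{1/2},\qquad
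P(u)\leq C|u|_2^{\frac{5-p}2}|\nabla u|_2^{\frac{3(p-1)}2}.
\end{equation}
Let $X=\{u\in H^1(\R):\int gu^2<\infty\}$, with norm $\|u\|_\mu^2=\int|\nabla u|^2+V_\mu u^2$. By $\rm(H_3)$,
\begin{equation}\label{emb}
|u|_2^2\leq\int_Su^2+\frac{\|u\|_\mu^2}{\mu b},\qquad \int_Su^2\leq|S|^{1-2/q}|u|_q^2\quad(2\leq q\leq6).
\end{equation}
Hence $X$ embeds in $H^1(\R)$, uniformly for $\mu b$ bounded below, and the restriction $X\to L^2(S)$ is compact. The functional
\[
I_\lambda(u)=\frac12\|u\|_\mu^2+\frac\lambda4D(u^2)-\frac1{p+1}P(u)
\]
is of class $C^2$ on $X$, and $I'_\lambda$ is weakly sequentially continuous. A nonzero critical point $u$ is positive, by testing with $u^-$ and applying the strong maximum principle, and $(u,\phi_u)$ solves (\ref{P}). We call such a $u$ a positive solution. The Morse index of a critical point is the largest dimension of a subspace on which the second derivative is negative definite. In Sections 2 to 4, $C$ and $c$ denote positive constants depending only on $p$.

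Our main result is the following.

\begin{theorem}\label{T1}
Let $p\in(2,5)$ and let $\rm(H_1)$--$\rm(H_3)$ hold.
\begin{description}
\item[(i)] There is $\mu_*>0$ such that (\ref{P}) has a positive solution for all $\lambda>0$ and all $\mu\geq\mu_*$.
\item[(ii)] For every $\mu_0>0$ there is $\Lambda>0$ such that (\ref{P}) has a positive solution for all $\lambda\geq\Lambda$ and all $\mu\geq\mu_0$.
\end{description}
\end{theorem}

\begin{remark}\rm
Both statements fail for every $p\in(1,2]$. Indeed, let $a=1$ and $\lambda\geq1/4$. Since $t^{p+1}<t^2+t^3$ for $t>0$, (\ref{ineq}) gives $\|u\|_\mu^2+\lambda D(u^2)>|u|_{p+1}^{p+1}$ for all $u\neq0$, so there is no nontrivial solution (this is the argument of \cite{R}). For $p\in[3,5)$, Theorem \ref{T1} also improves \cite[Theorem 1.2]{JZ}, where the threshold for $\mu$ is a nondecreasing function of $\lambda$.
\end{remark}

For bounded $\lambda$, Theorem \ref{T1} rests on an explicit condition. The resulting solutions concentrate on the bottom of the well.

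\begin{theorem}\label{T2}
Let $p\in(2,5)$ and let $\rm(H_1)$--$\rm(H_3)$ hold. There is $C_p$, depending only on $p$, such that (\ref{P}) has a positive solution $u_\mu$ whenever
\[
\mu b\geq C_p\Big(a+r_0^{-2}+\lambda^{\frac{p-1}{2(p-2)}}\Big).
\]
Moreover $\alpha\leq\|u_\mu\|_\mu\leq M$, with constants $\alpha,M>0$ independent of $\mu$.
\end{theorem}

\begin{theorem}\label{T3}
Fix $\lambda>0$, let $u_\mu$ be given by Theorem \ref{T2}, and put $X_0=\{u\in H^1(\R):gu=0\}$. Along a subsequence of any sequence $\mu\to+\infty$, $u_\mu$ converges in $H^1(\R)$ to a nonzero critical point $\bar u\geq0$ of $I_\lambda|_{X_0}$. If $\{g=0\}$ is, up to a null set, a bounded Lipschitz domain $\Omega$, this means that $\bar u\in H^1_0(\Omega)$ and $-\Delta\bar u+a\bar u+\lambda\phi_{\bar u}\bar u=\bar u^p$ in $\Omega$.
\end{theorem}

At the endpoint $p=2$ we have a weaker result. Let
\[
\lambda_0=\frac29\sup\Big\{\frac{|u|_3^6}{|\nabla u|_2^2D(u^2)}:u\in C_0^\infty(\R)\setminus\{0\}\Big\}\in\Big(0,\frac29\Big].
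\]
This number does not depend on the well. For $p=2$, the functional $I_\lambda$ takes negative values if and only if $\lambda<\lambda_0$.

\begin{theorem}\label{T4}
Let $p=2$ and let $\rm(H_1)$--$\rm(H_3)$ hold. For each $\delta>0$ there is $\mu_\delta$ such that, for every $\mu\geq\mu_\delta$, problem (\ref{P}) has a positive solution for all $\lambda\in(0,\lambda_0)$ outside a set of measure at most $\delta$.
\end{theorem}

\begin{remark}\rm
We do not know whether the exceptional set in Theorem \ref{T4}, which may depend on $\mu$, can be removed. Nor do we know whether, for $p>2$ and bounded $\lambda$, a lower bound on $\mu$ is necessary. Our solutions are not claimed to have least energy.
\end{remark}

\section{Solutions of Morse index at most one on $B_k$}

In Sections 2 to 5 we assume $p\in(2,5)$, unless stated otherwise. The aim of this section is to solve the problem on a ball with a possibly smaller coupling.

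\begin{theorem}\label{ball}
Let $0<r\leq r_0$, $ar^2\leq1$ and $\lambda r^\kappa\leq1$. For all $\mu,T>0$ and $k>r_0$ there are $\lambda_k\in[0,\lambda]$ and a nonzero $u_k\geq0$ in $H^1_0(B_k)$ such that:
\begin{description}
\item[(i)] $u_k$ is a critical point of $I_{\lambda_k}|_{H^1_0(B_k)}$ of Morse index at most one;
\item[(ii)] $I_{\lambda_k}(u_k)\leq Cr^{-\sigma}$;
\item[(iii)] $\lambda_k=\lambda$ if $D(u_k^2)\leq T$.
\end{description}
\end{theorem}

We need the following form of the mountain pass theorem; see \cite{LS} and \cite[Chapter 10]{G}.

\begin{lemma}\label{MP}
Let $F$ be a $C^2$ functional on a Hilbert space which satisfies the (PS) condition, and whose second derivative is Fredholm at every critical point. Let $d$ be the infimum of $\max_\gamma F$ over all paths $\gamma$ joining $0$ to $w$. If $d>\max\{F(0),F(w)\}$, then $F$ has a critical point at level $d$ of Morse index at most one.
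\end{lemma}

{\bf Proof of Theorem \ref{ball}:} Take a concave nondecreasing $h\in C^2(\mathbb R)$ such that $h(t)=t$ for $t\leq T$ and $h$ is constant on $[2T,\infty)$. For $t\geq0$ we have $0\leq th'(t)\leq h(t)\leq\min\{t,2T\}$. On $H^1_0(B_k)$ define
\[
F(u)=\frac12\|u\|_\mu^2+\frac\lambda4h\big(D(u^2)\big)-\frac1{p+1}P(u)\leq I_\lambda(u).
\]
Then
\[
F(u)-\frac{F'(u)u}{p+1}\geq\Big(\frac12-\frac1{p+1}\Big)\|u\|_\mu^2-\frac{2\lambda T}{p+1},
\]
so (PS) sequences are bounded. Since $\nabla F$ is a compact perturbation of the identity, (PS) holds and $F''$ is Fredholm. Also, $F$ is nonnegative on a small ball about $0$ and has a positive infimum on its boundary.

Fix a nonnegative $w_0\in C_0^\infty(B_1)$ with
\[
\frac12\int(|\nabla w_0|^2+w_0^2)+\frac14D(w_0^2)-\frac1{p+1}P(w_0)<0.
\]
As $p>2$, the function $s^2v(sx)$ will do for any nonzero $0\leq v\in C_0^\infty(B_1)$ and large $s$. Let $w(x)=r^{-2/(p-1)}w_0(x/r)$. Since $g=0$ on its support,
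\[
I_\lambda(tw)=r^{-\sigma}\Big[\frac{t^2}2\int(|\nabla w_0|^2+ar^2w_0^2)+\frac{\lambda r^\kappa t^4}4D(w_0^2)-\frac{t^{p+1}}{p+1}P(w_0)\Big].
\]
Thus $F(w)<0$ and $F(tw)\leq Cr^{-\sigma}$ for $t\in[0,1]$. Lemma \ref{MP} gives a critical point $u_k$ of $F$ of Morse index at most one, with $0<F(u_k)\leq Cr^{-\sigma}$.

Put $\lambda_k=\lambda h'(D(u_k^2))$. Then (iii) holds and $I'_{\lambda_k}(u_k)=F'(u_k)=0$ on $H^1_0(B_k)$. Testing with $u_k^-$ gives $u_k\geq0$. From $th'(t)\leq h(t)$ we get $I_{\lambda_k}(u_k)\leq F(u_k)$, which is (ii). Finally,
\[
F''(u_k)[v,v]=I''_{\lambda_k}(u_k)[v,v]+4\lambda h''\big(D(u_k^2)\big)\Big(\int\phi_{u_k}u_kv\Big)^2\leq I''_{\lambda_k}(u_k)[v,v].
\]
So $F''(u_k)$ is negative definite on any subspace on which $I''_{\lambda_k}(u_k)$ is, and (i) follows. $\Box$

\section{A priori estimate for solutions on $B_k$}

This section is devoted to the following estimate, which is uniform in $k$ and $\mu$.

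\begin{proposition}\label{apriori}
There are $\delta_0\in(0,1]$ and $C_0>0$, depending only on $p$, with the following property. Let $r>0$, $0\leq\lambda r^\kappa\leq\delta_0$ and $\mu br^2\geq C_0$. If $u\geq0$ is a critical point of $I_\lambda|_{H^1_0(B_k)}$ of Morse index at most one, then
\[
\|u\|_\mu^2\leq P(u)\leq12I_\lambda(u)+C\Big(r^{-\sigma}+r^{-2}\int_Su^2\Big).
\]
\end{proposition}

Let $u$ be such a critical point. We shall use the following consequence of H\"older's inequality and (\ref{ineq}). If $A\subset\R$ has diameter at most $16s$ and $\int_Au^{p+1}\leq Ls^{-\sigma}$, then
\begin{equation}\label{holder}
s^{-2}\int_Au^2\leq CL^{\frac2{p+1}}s^{-\sigma},\qquad D(u^21_A)\leq CL^{\frac4{p+1}}s^{\kappa-\sigma}.
\end{equation}
For a constant $K$ to be chosen, the concentration set of $u$ at scale $s$ is
\[
\Sigma_s=\Big\{x\in\R:\int_{B_s(x)}u^{p+1}>Ks^{-\sigma}\Big\}.
\]
Note that
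\begin{equation}\label{empty}
\Sigma_s\neq\emptyset\quad\text{implies}\quad Ks^{-\sigma}<P(u).
\end{equation}
In particular $\Sigma_s$ is empty for small $s$. The descent through scales in the next proof is akin to the doubling lemma of \cite{PQS}.

\begin{lemma}\label{one}
There are $K>0$ and $\delta_0\in(0,1]$, depending only on $p$, such that $\lambda r^\kappa\leq\delta_0$ implies ${\rm diam}\,\Sigma_s\leq8s$ for all $s\in(0,r]$.
\end{lemma}

{\it Proof.} We have
\[
I''_\lambda(u)[v,v]=\|v\|_\mu^2+\lambda\int\phi_uv^2+2\lambda D(uv)-p\int u^{p-1}v^2.
\]
Let $\psi$ be bounded and Lipschitz. Take $v=u\psi$ and subtract $I'_\lambda(u)(u\psi^2)=0$. The potential drops out:
\begin{equation}\label{hess}
I''_\lambda(u)[u\psi,u\psi]=\int u^2|\nabla\psi|^2+2\lambda D(u^2\psi)-(p-1)\int u^{p+1}\psi^2 .
\end{equation}
Call a ball \emph{unstable} if some Lipschitz function $\psi$ vanishing outside it satisfies
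\begin{equation}\label{unst}
\int u^2|\nabla\psi|^2+4\lambda D(u^2\psi)<(p-1)\int u^{p+1}\psi^2.
\end{equation}
Any two unstable balls intersect. Otherwise let $\psi_1,\psi_2$ be the corresponding functions. Since $D(f_1+f_2)\leq2D(f_1)+2D(f_2)$, formula (\ref{hess}) would make $I''_\lambda(u)$ negative definite on the two-dimensional span of $u\psi_1$ and $u\psi_2$.

We claim that, for suitable $K$ and $\delta_0$ and all $s\leq r$,
\begin{equation}\label{alt}
x\in\Sigma_s\ \text{ and }\ B_{2s}(x)\cap\Sigma_{s/2}=\emptyset\quad\Longrightarrow\quad B_{2s}(x)\text{ is unstable}.
\end{equation}
Cover $B_{2s}(x)$ by a bounded number of balls of radius $s/2$ centred in it. This gives $\int_{B_{2s}(x)}u^{p+1}\leq CKs^{-\sigma}$. Choose $0\leq\psi\leq1$ with $\psi=1$ on $B_s(x)$, $\psi=0$ outside $B_{2s}(x)$ and $|\nabla\psi|\leq1/s$. By (\ref{holder}), the left side of (\ref{unst}) is at most
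\[
C\big(K^{\frac2{p+1}}+\delta_0K^{\frac4{p+1}}\big)s^{-\sigma},
\]
whereas the right side exceeds $Ks^{-\sigma}$. Choosing first $K$ large and then $\delta_0$ small proves (\ref{alt}).

Now let $x_0\in\Sigma_s$ and $s_i=2^{-i}s$. Given $x_i\in\Sigma_{s_i}$, either $B_{2s_i}(x_i)$ is unstable, or by (\ref{alt}) it contains a point $x_{i+1}\in\Sigma_{s_{i+1}}$. By (\ref{empty}) the process stops. The last ball is unstable and is contained in $B_{4s}(x_0)$. So $B_{4s}(x)$ is unstable for every $x\in\Sigma_s$, and any two of these balls meet. $\Box$

\medskip
{\bf Proof of Proposition \ref{apriori}:} Write $P=P(u)$ and let
\[
U=\{x:{\rm dist}(x,\Sigma_r)<r\},\qquad \chi(x)=\min\{1,{\rm dist}(x,\Sigma_r)/r\},\qquad w=u\chi.
\]
If $\Sigma_r=\emptyset$, we take $U=\emptyset$ and $\chi=1$. Since $u^2\leq u^21_U+w^2$ and $\phi_w\leq\phi_u$,
\begin{equation}\label{split}
D(u^2)\leq2D(u^21_U)+2\int\phi_uw^2.
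\end{equation}

{\bf Step 1:} {\it the part near $\Sigma_r$.} Let $s_j=2^{-j}r$, $A_0=U\setminus\Sigma_r$, and $A_j=\Sigma_{s_{j-1}}\setminus\Sigma_{s_j}$ for $j\geq1$. By (\ref{empty}), finitely many of these sets cover $U$. By Lemma \ref{one}, ${\rm diam}\,A_j\leq16s_j$. Hence $A_j$ is covered by a bounded number of balls $B_{s_j}(y)$ with $y\in A_j$. These centres are not in $\Sigma_{s_j}$, so $\int_{A_j}u^{p+1}\leq Cs_j^{-\sigma}$. If $A_j\neq\emptyset$, then $s_j^{-\sigma}\leq CP$ by (\ref{empty}). Therefore (\ref{holder}) gives $D(u^21_{A_j})\leq Cs_j^\kappa P$ for all $j$. As $\kappa>0$,
\begin{equation}\label{near}
\lambda D(u^21_U)\leq\lambda\Big(\sum_jD(u^21_{A_j})^{1/2}\Big)^2\leq C\lambda r^\kappa P\leq\frac P{12},
\end{equation}
after decreasing $\delta_0$ if necessary.

{\bf Step 2:} {\it the part away from $\Sigma_r$.} Let $\{y_i\}$ be a maximal $r$-separated subset of $\R\setminus\Sigma_r$. The balls $B_r(y_i)$ have bounded overlap and cover $\R\setminus\Sigma_r$, outside which $w$ vanishes. Let $B$ be one of them. By H\"older's inequality, the compactness of $H^1(B_1)\subset L^{p+1}(B_1)$ and scaling, for every $\theta>0$,
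\[
\int_Bu^{p-1}w^2\leq(Kr^{-\sigma})^{\frac{p-1}{p+1}}|w|_{L^{p+1}(B)}^2\leq\theta\int_B|\nabla w|^2+C_\theta r^{-2}\int_Bw^2 .
\]
Fixing $\theta$ small and summing, we find $C_0=C_0(p)$ such that
\[
\int u^{p-1}w^2\leq\int|\nabla w|^2+C_0r^{-2}\int w^2.
\]
The identity $I'_\lambda(u)(u\chi^2)=0$ reads
\[
\int\big(|\nabla w|^2+V_\mu w^2\big)+\lambda\int\phi_uw^2=\int u^{p-1}w^2+\int u^2|\nabla\chi|^2.
\]
Outside $S$ we have $V_\mu\geq\mu b\geq C_0r^{-2}$. Consequently
\begin{equation}\label{far}
\lambda\int\phi_uw^2\leq C_0r^{-2}\int_Su^2+r^{-2}\int_Uu^2\leq C_0r^{-2}\int_Su^2+\frac P{12}+Cr^{-\sigma}.
\end{equation}
In the last step we used (\ref{holder}) with $A=U$ and $L=r^\sigma P$, and Young's inequality.

{\bf Step 3:} {\it conclusion.} By (\ref{split})--(\ref{far}),
\[
\lambda D(u^2)\leq\frac P3+C\Big(r^{-\sigma}+r^{-2}\int_Su^2\Big).
\]
The Nehari identity $\|u\|_\mu^2+\lambda D(u^2)=P$ gives $\|u\|_\mu^2\leq P$ and
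\[
I_\lambda(u)=\frac{p-1}{2(p+1)}P-\frac\lambda4D(u^2)\geq\frac P{12}-C\Big(r^{-\sigma}+r^{-2}\int_Su^2\Big).\qquad\Box
\]

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

The following lemma prevents our approximate solutions from escaping to infinity.

\begin{lemma}\label{nonvan}
Let $p\in[2,5)$. If $u_n\rightharpoonup0$ in $X$, $\|u_n\|_\mu^2\to\ell>0$ and $\|u_n\|_\mu^2\leq P(u_n)+o(1)$, then $\ell\geq c(\mu b)^{\sigma/2}$.
\end{lemma}

{\it Proof.} Since $\int_Su_n^2\to0$, (\ref{emb}) gives $|u_n|_2^2\leq\ell/(\mu b)+o(1)$. The last inequality in (\ref{ineq}) then yields $\ell\leq C(\mu b)^{-(5-p)/4}\ell^{(p+1)/2}$. $\Box$

\medskip
{\bf Proof of Theorem \ref{T2}:} Define $r$ by
\[
r^{-2}=a+r_0^{-2}+(\lambda/\delta_0)^{2/\kappa}.
\]
Since $2/\kappa=\frac{p-1}{2(p-2)}$, it suffices to find a solution when $\mu br^2$ exceeds a constant depending only on $p$. Assume $\mu br^2\geq C_0$. Take $u_k$ and $\lambda_k$ from Theorem \ref{ball}. Proposition \ref{apriori}, applied with the coupling $\lambda_k$, gives
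\begin{equation}\label{bound}
\|u_k\|_\mu^2\leq P(u_k)\leq C\Big(r^{-\sigma}+r^{-2}\int_Su_k^2\Big).
\end{equation}
By (\ref{emb}) with $q=p+1$, this implies $\|u_k\|_\mu\leq M$, and then $D(u_k^2)\leq T_0$ by (\ref{ineq}). Here $M$ and $T_0$ depend only on $p$, $r$ and $|S|$. In particular they do not depend on $T$, so we may choose $T=T_0$. Then $\lambda_k=\lambda$ for all $k$. By (\ref{emb}) and the Sobolev inequality, there is also $\alpha=\alpha(p,r,|S|)>0$ such that every nonzero $u$ with $\|u\|_\mu^2\leq P(u)$ satisfies $\|u\|_\mu\geq\alpha$.

Along a subsequence, $u_k\rightharpoonup u_\mu$ in $X$ and $\|u_k\|_\mu^2\to\ell\geq\alpha^2$ as $k\to\infty$. Compactly supported functions are dense in $X$, so $I'_\lambda(u_\mu)=0$. If $u_\mu=0$, then $\int_Su_k^2\to0$, and Lemma \ref{nonvan} and (\ref{bound}) give
\[
c(\mu b)^{\sigma/2}\leq\ell\leq Cr^{-\sigma}.
\]
This is impossible once $\mu br^2$ is larger than a constant depending only on $p$. Thus $u_\mu$ is a positive solution, and $\alpha\leq\|u_\mu\|_\mu\leq M$. $\Box$

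\medskip
{\bf Proof of Theorem \ref{T3}:} With the bounds of Theorem \ref{T2} at hand, we can argue as for \cite[Theorem 1.4]{JZ}. Along a subsequence, $u_\mu\rightharpoonup\bar u$ in $H^1(\R)$. Since $\int gu_\mu^2\leq M^2/\mu$, we have $\bar u\in X_0$ and $u_\mu\to0$ in $L^2(\R\setminus S)$. As $|S|<\infty$, it follows that $u_\mu\to\bar u$ in $L^q(\R)$ for $q\in[2,6)$. In particular $P(\bar u)\geq\alpha^2$. Passing to the limit in $I'_\lambda(u_\mu)\varphi=0$ for $\varphi\in X_0$ shows that $\bar u$ is a critical point of $I_\lambda|_{X_0}$. Finally,
\[
\|u_\mu\|_\mu^2=P(u_\mu)-\lambda D(u_\mu^2)\to P(\bar u)-\lambda D(\bar u^2)=\int|\nabla\bar u|^2+a\bar u^2,
\]
so the convergence is strong in $H^1(\R)$. $\Box$

\section{Large coupling and proof of Theorem \ref{T1}}

Let $\eps=\lambda^{-1/\kappa}$ and $u(x)=\eps^{-2/(p-1)}v(x/\eps)$. Then $I_\lambda(u)=\eps^{-\sigma}J(v)$, where
\begin{equation}\label{J}
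J(v)=E(v)+\frac12\int Wv^2,\qquad W(x)=\eps^2V_\mu(\eps x),
\end{equation}
\[
E(v)=G(v)-\frac{P(v)}{p+1},\qquad G(v)=\frac12|\nabla v|_2^2+\frac14D(v^2).
\]
The natural domain of $E$ is $\mathscr E=\{v\in\mathscr D^{1,2}(\R):D(v^2)<\infty\}$. We recall some facts from \cite[Sections 2 and 3]{IR}.
\begin{itemize}
\item $\mathscr E$ is a reflexive Banach space embedded in $L^q(\R)$ for $q\in[3,6]$, and $G,E\in C^1(\mathscr E)$. Convergence $v_n\to v$ in $\mathscr E$ means that $v_n\to v$ and $\phi_{v_n}\to\phi_v$ in $\mathscr D^{1,2}(\R)$.
\item If a bounded sequence in $\mathscr E$ does not tend to $0$ in $L^{p+1}(\R)$, then after translations a subsequence has a nonzero weak limit.
\item If $v_n\rightharpoonup v$ in $\mathscr E$, then $G(v_n)=G(v)+G(v_n-v)+o(1)$.
\item With $\beta=(2p-1)/3>1$, the number $\Theta=\sup_{v\neq0}P(v)/G(v)^\beta$ is finite.
\end{itemize}
The dilation $v_s(x)=s^2v(sx)$ multiplies $G$ by $s^3$, $P$ by $s^{3\beta}$ and $|v|_2^2$ by $s$. We have
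\begin{equation}\label{e}
E(v)\geq e(G(v)),\qquad e(t):=t-\frac{\Theta}{p+1}t^\beta .
\end{equation}
The strictly concave function $e$ attains its maximum $c_0>0$ at a point $G_0>0$. Put
\[
\mathscr G=\{Q\in\mathscr E:G(Q)=G_0,\ E(Q)=c_0\}.
\]
The first lemma is a standard compactness statement (compare \cite{BFV,IR}).

\begin{lemma}\label{comp}
If $G(v_n)\to G_0$ and $\limsup E(v_n)\leq c_0$, then after translations a subsequence converges in $\mathscr E$ to some $Q\in\mathscr G$. In particular $\mathscr G\neq\emptyset$.
\end{lemma}

{\it Proof.} By (\ref{e}), $P(v_n)\to\Theta G_0^\beta>0$. So we may assume that $v_n\rightharpoonup Q\neq0$ in $\mathscr E$ and $v_n\to Q$ a.e. Let $\theta=G(Q)/G_0\in(0,1]$. By the Brezis-Lieb lemma and the splitting of $G$,
\[
\Theta G_0^\beta=P(Q)+\lim P(v_n-Q)\leq\Theta G_0^\beta\big(\theta^\beta+(1-\theta)^\beta\big).
\]
Hence $\theta=1$ and $G(v_n-Q)\to0$. A maximizing sequence for $\Theta$, dilated so that $G=G_0$, satisfies the hypotheses. $\Box$

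\begin{lemma}\label{Q}
Each $Q\in\mathscr G$ is positive and of class $C^2$, and $Q$, $\nabla Q$, $\nabla^2Q$ decay faster than any power of $|x|$. There is $\psi\in C^2_0(\R)$, depending on $Q$, such that
\begin{equation}\label{psi}
E''(Q)[\psi Q,\psi Q]<0,\qquad G'(Q)(\psi Q)>0.
\end{equation}
Moreover $m_0:=\inf_{Q\in\mathscr G}|Q|_2^2>0$.
\end{lemma}

{\it Proof.} The function $Q$ minimizes $E-e(G)$, and $e'(G_0)=0$. So $E'(Q)=0$, that is, $Q\geq0$ and $-\Delta Q+\phi_QQ=Q^p$. Since $Q,\phi_Q\in L^6(\R)$ and $p<5$, local elliptic estimates show that $Q$ and $\phi_Q$ are bounded in $C^2(\R)$ and tend to $0$ at infinity. By the strong maximum principle, $Q>0$.

For the decay we compare $Q$ with $\phi_Q$, a device taken from \cite[Lemma 3.1]{JZ}. With $L=|Q|_\infty^{p-2}$ we have $-\Delta(Q-L\phi_Q)\leq Q^p-LQ^2\leq0$, so $Q\leq L\phi_Q$. For large $|x|$ it follows that $Q^{p-1}\leq LQ^{p-2}\phi_Q\leq\frac12\phi_Q$. Also $\phi_Q\geq2c/|x|$ there, for some $c>0$, and hence
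\[
-\Delta Q+\frac c{|x|}Q\leq0 .
\]
For every $N$, the function $|x|^{-N}$ is a supersolution of this operator for large $|x|$. The maximum principle gives $Q=O(|x|^{-N})$, and Schauder estimates give the same for the derivatives.

Thus $s\mapsto Q_s$ is a $C^1$ curve in $H^1(\R)$, with derivative $Z=2Q+x\cdot\nabla Q$ at $s=1$. We have $G(Q_s)=s^3G_0$ and $E(Q_s)=e(s^3G_0)$. Since $E\in C^2(H^1(\R))$ and $E'(Q)=0$,
\[
E''(Q)[Z,Z]=9G_0^2e''(G_0)<0,\qquad G'(Q)Z=3G_0>0.
\]
Take $\zeta\in C_0^\infty(\R)$ close to $Z$ in $H^1(\R)$. Then $\psi=\zeta/Q$ satisfies (\ref{psi}). Finally, on $\mathscr G$ we have $P(Q)=\Theta G_0^\beta$ and $|\nabla Q|_2^2\leq2G_0$, so $m_0>0$ by (\ref{ineq}). $\Box$

\medskip
In the next lemma the potentials are arbitrary. As in Section 3, this is possible because we vary $v$ only in directions of the form $\psi v$. Given $0\leq W_n\in L^\infty_{\rm loc}(\R)$, let $H_n$ be the Hilbert space with norm
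\[
\|v\|_{(n)}^2=\int|\nabla v|^2+(1+W_n)v^2 .
\]
Let $J_n(v)=E(v)+\frac12\int W_nv^2$, and let $\nabla J_n$ be its gradient in $H_n$.

\begin{lemma}\label{key}
Let $v_n\in H_n$ satisfy $G(v_n)\to G_0$ and $\limsup J_n(v_n)\leq c_0$. Then there are $\nu,C>0$ such that, along a subsequence, $\liminf|v_n|_2^2\geq m_0$ and
\[
\Big(\frac12-o(1)\Big)\int W_nv_n^2+\nu\big(G(v_n)-G_0\big)^2\leq J_n(v_n)-c_0+C\|\nabla J_n(v_n)\|_{(n)}^2.
\]
\end{lemma}

{\it Proof.} Translating both $v_n$ and $W_n$, we may assume by Lemma \ref{comp} that $v_n\to Q\in\mathscr G$ in $\mathscr E$. Fatou's lemma gives $\liminf|v_n|_2^2\geq m_0$. Since $E(v_n)\to c_0$, we also have $\int W_nv_n^2\to0$.

Take $\psi$ from Lemma \ref{Q} and set $\zeta_n=\psi v_n$. Then $\zeta_n\to\psi Q$ in $H^1(\R)$ and $\int W_n\zeta_n^2\to0$, so $\|\zeta_n\|_{(n)}$ is bounded. Put
\[
z=z_n(\tau)=v_n+\tau\zeta_n,\qquad f_n(\tau)=J_n(z),\qquad j_n(\tau)=G(z).
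\]
Then $j_n'(\tau)=G'(z)\zeta_n$ and
\[
f_n''(\tau)=\int\big(|\nabla\zeta_n|^2+W_n\zeta_n^2+\phi_z\zeta_n^2-p(z^+)^{p-1}\zeta_n^2\big)+2D(z\zeta_n).
\]
As $n\to\infty$ and $\tau\to0$ we have $z\to Q$ in $\mathscr E$. So $f_n''(\tau)$ and $j_n'(\tau)$ tend to the two numbers in (\ref{psi}). Hence there are $\tau_0,\nu_1>0$ such that, for large $n$ and $|\tau|\leq\tau_0$,
\[
f_n''(\tau)\leq-4\nu_1,\qquad \nu_1\leq j_n'(\tau)\leq1/\nu_1.
\]
It follows that there is $\tau_n\to0$ with $j_n(\tau_n)=G_0$ and $|\tau_n|\geq\nu_1|G(v_n)-G_0|$. By (\ref{e}),
\[
f_n(\tau_n)\geq c_0+\frac12\int W_n(1+\tau_n\psi)^2v_n^2=c_0+\Big(\frac12-o(1)\Big)\int W_nv_n^2 .
\]
On the other hand, Taylor's formula and Young's inequality give
\begin{align*}
f_n(\tau_n)&\leq J_n(v_n)+C|\tau_n|\,\|\nabla J_n(v_n)\|_{(n)}-2\nu_1\tau_n^2\\
&\leq J_n(v_n)+C\|\nabla J_n(v_n)\|_{(n)}^2-\nu_1\tau_n^2 .
\end{align*}
The lemma follows with $\nu=\nu_1^3$. $\Box$

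\medskip
{\bf Proof of Theorem \ref{T1}:} Part (i) follows from (ii) with $\mu_0=1$, together with Theorem \ref{T2} for $\lambda\leq\Lambda$.

Suppose that (ii) fails. Then there are $\lambda_n\to\infty$ and $\mu_n\geq\mu_0$ for which (\ref{P}) has no positive solution. Write $\eps=\lambda_n^{-1/\kappa}\to0$, and define $W_n$ and $J_n$ by (\ref{J}). The only critical point of $J_n$ in $H_n$ is $0$. With $S_n=\eps^{-1}S$,
\begin{equation}\label{W}
W_n=a\eps^2\ \text{ in }B_{r_0/\eps},\qquad W_n\geq(a+\mu_0b)\eps^2\ \text{ outside }S_n.
\end{equation}
Choose $Q\in\mathscr G$ with
\begin{equation}\label{mass}
a|Q|_2^2<(a+\mu_0b)m_0 .
\end{equation}
In the rest of the proof, constants do not depend on $n$.

{\bf Step 1:} {\it a path.} Fix $\eta\in C_0^\infty(B_{r_0})$ with $\eta=1$ near $0$, and $s_1>1$ with $e(s_1^3G_0)<0$. Let $\gamma_n(s)=\eta(\eps\,\cdot)Q_s$ for $s\in(0,s_1]$, and $\gamma_n(0)=0$. Since $\|Q_s\|_{H^1}\to0$ as $s\to0$, this is a continuous path in $H_n$, and there is $s_0\in(0,1)$ such that $J_n(\gamma_n(s))\leq c_0/2$ for $s\leq s_0$ and all large $n$. Uniformly on $[s_0,s_1]$, Lemma \ref{Q} gives $\|\gamma_n(s)-Q_s\|_{H^1}=O(\eps^3)$, and so
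\[
J_n(\gamma_n(s))=e(s^3G_0)+\frac a2\eps^2s|Q|_2^2+O(\eps^3).
\]
In particular $J_n(\gamma_n(s_1))<0$ for large $n$. Moreover $e(s^3G_0)\leq c_0-c(s-1)^2$ on $[s_0,s_1]$. Hence, if $J_n(\gamma_n(s))\geq c_0$, then $s=1+O(\eps)$ and
\begin{equation}\label{top}
G(\gamma_n(s))=G_0+O(\eps),\qquad J_n(\gamma_n(s))\leq c_0+\frac a2\eps^2|Q|_2^2+O(\eps^3).
\end{equation}

{\bf Step 2:} {\it a flow line above the level $c_0$.} Let $\Phi_t$ be the flow of
\[
\dot v=-\frac{\nabla J_n(v)}{1+\|\nabla J_n(v)\|_{(n)}}
\]
in $H_n$. It is global, because the field is bounded and locally Lipschitz. For each $t\geq0$ the path $\Phi_t\circ\gamma_n$ starts at $0$ and ends at a point of negative energy, where $G>G_0$ by (\ref{e}). So it meets $\{G=G_0\}$, on which $J_n\geq c_0$. The compact sets $\{s:J_n(\Phi_t(\gamma_n(s)))\geq c_0\}$ are therefore nonempty, and they decrease with $t$. Take $s$ in their intersection and put $v(t)=\Phi_t(\gamma_n(s))$. By (\ref{top}), for all $t\geq0$,
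\begin{equation}\label{line}
c_0\leq J_n(v(t))\leq c_0+\frac a2\eps^2|Q|_2^2+O(\eps^3),\qquad
\int_0^\infty\|\nabla J_n(v)\|_{(n)}\|\dot v\|_{(n)}\,dt\leq C\eps^2.
\end{equation}

{\bf Step 3:} {\it for large $n$, $|G(v(t))-G_0|<2\sqrt\eps$ for all $t\geq0$.} If not, by (\ref{top}) there is, for infinitely many $n$, a time interval on which $|G(v(t))-G_0|$ goes from $\sqrt\eps$ to $2\sqrt\eps$ and stays between these values. Whenever $G(v)\leq2G_0$, (\ref{ineq}) gives
\[
|G'(v)\zeta|\leq|\nabla v|_2|\nabla\zeta|_2+|\phi_v|_6|v|_3|\zeta|_2\leq C\|\zeta\|_{(n)}.
\]
So this arc of the flow line has length at least $c\sqrt\eps$. By (\ref{line}) it contains a point $v_n$ with $\|\nabla J_n(v_n)\|_{(n)}\leq C\eps^{3/2}$. Lemma \ref{key} then gives $\nu\eps\leq C\eps^2$ along a subsequence, which is absurd.

{\bf Step 4:} {\it conclusion.} Fix a large $n$. By Step 3, $G(v(t))$ and $P(v(t))$ are bounded. Hence so is $\int W_nv(t)^2$ by (\ref{line}), and $v(t)$ is bounded in $H_n$ by (\ref{emb}). By (\ref{line}) there are $t_j\to\infty$ with $\nabla J_n(v(t_j))\to0$. Every weak limit of $v(t_j)$ is a critical point of $J_n$, and so it is $0$. Since $|S_n|<\infty$, we get $\int_{S_n}v(t_j)^2\to0$. Thus for each large $n$ we can pick a point $v_n$ on the flow line with
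\[
\|\nabla J_n(v_n)\|_{(n)}\leq\eps^2,\qquad \int_{S_n}v_n^2\leq\eps .
\]
By Step 3 and (\ref{line}), Lemma \ref{key} applies to $v_n$. Together with (\ref{W}) it yields, along a subsequence,
\[
(a+\mu_0b)\big(m_0-o(1)\big)\leq\eps^{-2}\int W_nv_n^2\leq a|Q|_2^2+o(1).
\]
This contradicts (\ref{mass}). $\Box$

\section{The endpoint $p=2$}

For $p=2$ we have $\kappa=0$, and a peak no longer has negligible Coulomb energy. We use instead the monotonicity trick of Struwe and Jeanjean \cite{Je}, keeping track of the constants.

\medskip
{\bf Proof of Theorem \ref{T4}:} We may assume $\delta<\lambda_0$ and $\mu\geq1$. Let $\lambda_1=\lambda_0-\delta/2$. By the definition of $\lambda_0$, there is $u\in C_0^\infty(\R)$ such that a suitable positive multiple $v$ of $|u|$ satisfies
\[
\frac12|\nabla v|_2^2+\frac{\lambda_1}4D(v^2)-\frac13P(v)<0.
\]
The dilation $v_s(x)=s^2v(sx)$ multiplies this expression by $s^3$ and $|v|_2^2$ by $s$. So for large $s$ the function $w=v_s$ is supported in $B_{r_0}$ and $I_{\lambda_1}(w)<0$.

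For $\lambda\in(0,\lambda_1]$, let $d(\lambda)$ be the mountain pass level of $I_\lambda$ over paths in $X$ from $0$ to $w$. The function $d$ is positive and nondecreasing. It is bounded by $\bar d=\max_{0\leq t\leq1}I_{\lambda_1}(tw)$, which does not depend on $\mu$. Hence $d'(\lambda)$ exists and is at most $2\bar d/\delta$ for all $\lambda\in(0,\lambda_1)$ outside a set of measure at most $\delta/2$. Fix such a $\lambda$.

For small $\tau>0$ choose a path on which $I_{\lambda+\tau}\leq d(\lambda+\tau)+\tau$. On this path $I_\lambda\leq d(\lambda)+O(\tau)$. At its points with $I_\lambda(u)\geq d(\lambda)-\tau$ we have
\[
\frac14D(u^2)=\frac{I_{\lambda+\tau}(u)-I_\lambda(u)}\tau\leq\frac{2\bar d}\delta+3,\qquad
\frac12\|u\|_\mu^2\leq\bar d+1+\frac13\|u\|_\mu D(u^2)^{1/2},
\]
by (\ref{ineq}). So $\|u\|_\mu\leq R$ at these points, with $R$ independent of $\lambda$, $\mu$ and $\tau$.

Therefore $I_\lambda$ has a (PS) sequence at level $d(\lambda)>0$ with $\|u_n\|_\mu\leq R+1$. Otherwise the deformation lemma would push one of these paths below the level $d(\lambda)$. A weak limit of this sequence is a critical point of $I_\lambda$. By Lemma \ref{nonvan} it is nonzero as soon as $c(\mu b)^{3/2}>(R+1)^2$. $\Box$

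\end{document}
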